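\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\LL{{\mathbb L}}
\def\cO{{\cal O}}
\def\cD{{\cal D}}
\def\cP{{\cal P}}
\def\cN{{\cal N}}
\def\cS{{\cal S}}
\def\Ext{{\cal E}xt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Explicit Formulas for Commuting Differential Operators
Connected with Abelian Varieties of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a finite residue formula for Nakayashiki's commuting matrix
differential operators. It holds for every Abelian variety, every reduced
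ample divisor, and every spectral function with poles on that divisor.
The divisor may have arbitrary singularities, so all Jacobians are included.
\end{abstract}

\section{Introduction}

This paper gives a closed formula for commuting matrix differential operators
in $g$ variables whose common eigenfunctions are parametrized by a
$g$-dimensional Abelian variety $X$. Let $\Theta\subset X$ be any reduced
ample divisor. To each meromorphic function $\lambda$ with poles on $\Theta$
we assign the operator
$$
L(\lambda)=\langle\lambda\Phi,\Phi'\rangle\,\langle\Phi,\Phi'\rangle^{-1}.
$$
Here $\Phi$ is a vector Baker--Akhiezer function and $\Phi'$ is a dual one.
The bracket is a matrix differential operator whose coefficients are residues
at finitely many points of $\Theta$. The operator $\langle\Phi,\Phi'\rangle$ is
block triangular with diagonal blocks of order zero, so its inverse is a finite
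sum. The matrices have size $|\chi(X\setminus\Theta)|$, and the coefficients
of $L(\lambda)$ are Abelian functions.

For a nonsingular theta divisor the operators $L(\lambda)$ were introduced by
Nakayashiki [1,\,2] as an analog of Krichever's construction [3]. They exist
because the Baker--Akhiezer module is free of rank $g!$ over a ring of
differential operators. Mironov [4] found a basis for $g=2$ and computed the
operators corresponding to $\partial_{z_k}\partial_{z_j}\log\theta$, together
with two auxiliary operators which produce the remaining generators by
commutation.

Later work extended the existence theorem. Rothstein [5,\,6] treated more
general varieties and divisors under a base point freeness assumption, which for
a theta divisor again means nonsingularity. He lists explicit formulas in theta
functions among the open problems in [6]. Cho, Mironov, and Nakayashiki [7]
treated intersections of translates of a nonsingular theta divisor. We know of
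no published formulas for the operators on Abelian varieties of dimension
$g\ge3$, apart from products. We remove both the restriction on the dimension
and the assumption of nonsingularity, which excludes all Jacobians of genus
$g\ge4$.

Several ideas used below are due to others. The bracket is a multidimensional
counterpart of the residue pairing between the wave function and the dual wave
function of the KP theory [8]. Expansions at a fiber of the Gauss map of a
nonsingular divisor occur in [1,\,6]. Our contour integral is modeled on those
of Sj\"ostrand [9]. For singular divisors we replace the order of the pole by
Saito's microlocal filtration [10] (the higher multiplier ideals of Schnell and
Yang [11]) and apply a theorem of Davis and Yang [12]. The Koszul complex argument
in Lemma~4 follows the methods of Popa and Schnell [13] and of Musta\c t\u a and
Popa [14].

Section 2 defines the modules and the bracket and states the main theorem.
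Section 3 constructs the bases and determines exactly where they exist.
Section 4 proves the formula. In Section 5 we specialize to principal
polarizations. Propositions 1 and 2 express the basis and the operators through
the Riemann theta function when $\Theta$ is nonsingular, and Proposition 3
treats ordinary double points. For worse singularities the formula is the same,
but the bases are described through Saito's ideals, for which we give no
closed expression.

\section{Baker--Akhiezer Modules and the Residue Formula}

Let $X=\C^g/\Lambda$. Denote by $A_\Theta$ the coordinate ring of the affine
variety $Y=X\setminus\Theta$, and put $r=(-1)^g\chi(Y)$. Take a theta function
$\theta$ with divisor $\Theta$:
$$
\theta(z+\gamma)=C_\gamma e^{\ell_\gamma\cdot z}\theta(z),\qquad\gamma\in\Lambda,
$$
where the dot is the standard bilinear product. Subscripts of $\theta$ denote
partial derivatives. The vector $\zeta=(\theta_1/\theta,\dots,\theta_g/\theta)$
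satisfies $\zeta(z+\gamma)=\zeta(z)+\ell_\gamma$.

Let $\cP$ be the line bundle on $X\times X$ whose sections satisfy
\begin{equation}\label{P}
f(z+\gamma,x)=e^{\ell_\gamma\cdot x}f(z,x),\qquad
f(z,x+\gamma)=e^{\ell_\gamma\cdot z}f(z,x).
\end{equation}
For example, $\theta(z+x)/\theta(z)\theta(x)$ is a meromorphic section. The
restriction $\cP_x$ to $X\times\{x\}$ comes from a unique unitary local system
$\LL_x$ of rank one, and $x\mapsto\cP_x$ is an isogeny $X\to{\rm Pic}^0(X)$.
We call $c\in\C^g$ {\it admissible} if $H^i(Y,\LL_c)=0$ for all $i<g$.

Fix $c\in\C^g$. Let $\cO$ be the ring of germs of holomorphic functions of $x$
at $c$, let $\cD=\cO[\partial_{x_1},\dots,\partial_{x_g}]$, and let $\cD_k$
consist of the operators of order at most $k$. The {\it Baker--Akhiezer module}
$M_c$ and the {\it dual module} $M'_c$ consist of the germs at $x=c$ of the
$\Lambda$-periodic functions of $z$ of the form
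$$
\phi=f(z,x)e^{-x\cdot\zeta(z)}\qquad\text{and}\qquad
\phi'=f'(z,x)e^{x\cdot\zeta(z)},
$$
respectively, where $\theta^nf$ and $\theta^nf'$ are holomorphic for some $n$.
(A prime never denotes a derivative.) Thus $f(\cdot,x)$ is a section of $\cP_x$
and $f'(\cdot,x)$ is a section of $\cP_{-x}$. Both modules carry commuting
actions of $\cD$ and $A_\Theta$. Up to a shift of $x$ and a factor independent
of $x$, $M_c$ is the module of [1,\,4].

Let $\widetilde V$ be Saito's microlocal filtration of $\cO_X$ by ideals [10].
Put
\begin{equation}\label{G}
G_n=(\widetilde V^{n}\cO_X)(n\Theta)\quad(n\ge1),\qquad
G'_n=(\widetilde V^{>n}\cO_X)(n\Theta)\quad(n\ge0),
\end{equation}
and let these sheaves be zero for smaller $n$. We recall their construction in
Section~3. The ideals in (\ref{G}) are trivial away from the singular locus of
$\Theta$, so for nonsingular $\Theta$ the index $n$ simply bounds the order of
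the pole.

We write $\phi\in M_c(n)$ if $f$ is locally a combination of sections of $G_n$
with coefficients holomorphic in $(z,x)$. A {\it filtered basis} of $M_c$
(cf.\ [6]) is a column $\Phi=(\phi_i)$, with {\it weights} $n_i$, such that
$$
M_c(n)=\bigoplus_i\cD_{n-n_i}\phi_i\qquad\text{for all }n.
$$
We define $M'_c(n)$ and filtered bases $\Phi'=(\phi'_j)$ with weights $n'_j$ in
the same way, using $G'_n$.

To define the residues we need to know how $\zeta$ behaves near $\Theta$.

\begin{lemma}
{\rm(a)} On every compact subset of $\C^g$ we have
$|\theta|^{-1}\le C(1+|\zeta|)^N$ for some $C$ and $N$.

{\rm(b)} For a general $\xi^0\in\C^g$, only finitely many points $p\in\Theta$
are limits of points $z\notin\Theta$ with $[\zeta(z)]\to[\xi^0]$ in
${\mathbb P}^{g-1}$.
\end{lemma}

\begin{proof}
Near a zero of $\theta$ the \L ojasiewicz inequality gives
$|\theta|^\kappa\le C|d\theta|$ with $\kappa<1$. This proves (a). The closure of
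the graph of $z\mapsto(\theta:\theta_1:\dots:\theta_g)$ is an analytic set of
dimension $g$. By (a), its part over $\Theta$ is the set of limits of the pairs
$(z,[\zeta(z)])$. These limits therefore form an analytic subset of
$X\times{\mathbb P}^{g-1}$ of dimension at most $g-1$. Its general fiber over
${\mathbb P}^{g-1}$ is finite.
\end{proof}

Make the same linear change of $z$ and $x$ so that $\xi^0=(1,0,\dots,0)$. Choose
one lift to $\C^g$ of each point $p$ in Lemma 1(b), and let $U$ be a union of
small disjoint balls around these lifts. Take a smooth map $\ell:\C^g\to\C^g$
which vanishes on $U$ and satisfies $\ell(z+\gamma)=\ell(z)+\ell_\gamma$. Then
$$
\eta=\zeta-\ell:\ Y\to\C^g
$$
is single-valued, and it is proper by Lemma 1(a). For small $\delta$ and large
$\rho$, the preimage $W\subset Y$ of the domain
$$
\Gamma=\{\xi:\ |\xi_1|>\rho,\ \ |\xi_j|<\delta|\xi_1|\ \text{ for }j\ge2\}
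$$
lies in the image of $U$, since otherwise we would find another point $p$. We
regard $W$ as a subset of $U$. Then $\zeta:W\to\Gamma$ is a proper holomorphic map,
and hence is finite.

For a holomorphic function $F$ on $U\setminus\Theta$, the trace of the form
$F\,dz$ is holomorphic on $\Gamma$. We expand it in a Laurent series:
$$
\Tr F(\xi)=\sum_{z\in W,\ \zeta(z)=\xi}\frac{F(z)}{\det(\partial\zeta/\partial z)}
=\sum_{\alpha\in\Z\times\N^{g-1}}\res_\alpha(F)\,\xi^\alpha ,
$$
where $\N=\{0,1,\dots\}$. Equivalently,
\begin{equation}\label{res}
\res_\alpha(F)=\frac1{(2\pi i)^g}\int_T
\frac{F\,dz_1\wedge\dots\wedge dz_g}{\zeta_1^{\alpha_1+1}\cdots\zeta_g^{\alpha_g+1}},
\end{equation}
where $T\subset W$ is the cycle $|\zeta_1|=2\rho$, $|\zeta_j|=\delta\rho$
$(j\ge2)$, oriented by $d\arg\zeta_1\wedge\dots\wedge d\arg\zeta_g$. We write
$|\alpha|=\alpha_1+\dots+\alpha_g$, even if $\alpha_1<0$.

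For $\phi\in M_c$ and $\phi'\in M'_c$ define an operator on functions $u(x)$ by
\begin{equation}\label{br}
\langle\phi,\phi'\rangle u=\sum_{\alpha\in\N^g}(-1)^{|\alpha|}
\res_\alpha\Bigl(f(z,x)\,\partial_x^\alpha\bigl(f'(z,x)u(x)\bigr)\Bigr).
\end{equation}
For columns, $\langle\Phi,\Phi'\rangle$ is the matrix with entries
$\langle\phi_i,\phi'_j\rangle$.

\begin{theorem}
Let $\Theta$ be a reduced ample divisor on an Abelian variety $X$ of dimension
$g\ge1$.

{\rm(a)} The admissible points form a dense Zariski open subset of $X$. The module
$M_c$ has a filtered basis if and only if $c$ is admissible, and then $M'_c$ has
one too. Both bases have $r$ elements, with weights between $1$ and $g$. The
number of $i$ with $n_i=n$ and the number of $j$ with $n'_j=g+1-n$ are both
equal to the Hodge number
$$
r_n=\dim\gr_F^{g+1-n}H^g(Y,\LL_c).
$$

{\rm(b)} For $\phi\in M_c(n)$ and $\phi'\in M'_c(n')$, the terms of {\rm(\ref{br})}
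with $|\alpha|>n+n'-g-1$ vanish. Let $c$ be admissible, let $\Phi$ and $\Phi'$ be
any filtered bases, and put $B=\langle\Phi,\Phi'\rangle$. Let $B_0(x)$ be the
matrix of functions obtained from $B$ by keeping the entries with $n_i+n'_j=g+1$
and replacing the others by zero. Then $\det B_0(c)\ne0$, and the formula
\begin{equation}\label{main}
L(\lambda)=\langle\lambda\Phi,\Phi'\rangle\,B_0^{-1}
\sum_{k=0}^{g-1}\bigl(1-BB_0^{-1}\bigr)^k
\end{equation}
defines a ring embedding $L:A_\Theta\to\Mat(r,\cD)$ with
$L(\lambda)\Phi=\lambda\Phi$.

{\rm(c)} If $\lambda$ has a pole of order at most $m$, then
$\ord L(\lambda)_{ij}\le\beta m+n_i-n_j$. Here $\beta$ is the degree of the minimal
polynomial of the monodromy on the nearby cycles along $\Theta$; in particular,
$\beta=1$ for nonsingular $\Theta$. The bases can be chosen so that the
coefficients of all $L(\lambda)$ are Abelian functions regular at $c$, and
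$$
\Phi(z,x+\gamma)=e^{\ell_\gamma\cdot z-\gamma\cdot\zeta(z)}\Phi(z,x),
\qquad\gamma\in\Lambda.
$$
\end{theorem}

\section{Filtered Bases}

Let $h$ be an equation of $\Theta$ on an affine open subset of $X$. On the
$\cD_X[s]$-module $\cO_X(*\Theta)[s]h^s$ there acts the invertible operator
$t:b(s)h^s\mapsto b(s+1)h^{s+1}$. The Kashiwara--Malgrange filtration $V^a$ is a
decreasing filtration of this module by $\cD_X[s]$-submodules, discretely indexed
by rational numbers. It satisfies $tV^a=V^{a+1}$, and $s+a$ is nilpotent on
$V^a/V^{>a}$. Dropping the symbol $h^s$, we regard $V^a$ as a subsheaf of
$\cO_X(*\Theta)[s]$. By uniqueness of the filtration, this subsheaf does not depend
on $h$. The number $\beta$ is the degree of the minimal polynomial $\pi(s)$ of $s$
on $V^0/V^1$.

Filter by the degree in $s$. The associated graded sheaves of $V^0$ and $V^{>0}$,
which are formed by the leading terms, are
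$$
R=\bigoplus_{n\ge1}G_ns^{n-1},\qquad R'=\bigoplus_{n\ge0}G'_ns^n .
$$
This may be taken as the definition of $G_n$ and $G'_n$. It agrees with (\ref{G})
by [10, (1.2.3) and \S1.3], because $V^0=t^{-1}V^1$ and $\partial_t^kh^s$ has
leading term $(-s/h)^kh^s$.

Both $R$ and $R'$ are graded modules over $\cS=\cO_X[s,\xi_1,\dots,\xi_g]$. Here
$\xi_j$ is the symbol of $\partial_{z_j}$ and acts as multiplication by
$s\,\partial_{z_j}\log h$. On a ball we may replace $h$ by $\theta$. This changes
$\xi_j$ by $s$ times a holomorphic function, and then $\xi_j$ acts as $s\zeta_j$.
Over $Y$ we have $R=R'=\cO_Y[s]=\cS/(\xi-s\,d\log h)$.

\begin{lemma}
We have $G_n\subset G_{n+1}$ and $\zeta_jG_n\subset G_{n+1}$, and likewise for
$G'_n$. Moreover, $h^{-1}G_n\subset G_{n+\beta}$, and both filtrations exhaust
$\cO_X(*\Theta)$.
\end{lemma}

\begin{proof}
The first inclusions express the action of $s$ and $\xi_j$. If $b\in V^0$, then
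$t^{-1}\pi(s)b\in V^0$. This operation raises the degree by $\beta$ and divides
the leading coefficient by $h$, so $h^{-1}G_n\subset G_{n+\beta}$. Since
$G_1|_Y=\cO_Y$, the sheaves $G_n$ exhaust $\cO_X(*\Theta)$. Finally,
$tV^0\subset V^{>0}$ gives $hG_{n+1}\subset G'_n$.
\end{proof}

Let $j:Y\to X$ be the inclusion. Let $\mu:\widetilde X\to X$ be a log resolution
which is an isomorphism over $Y$, and put $E=\mu^{-1}(\Theta)_{\rm red}$. We use
the following known results.

\smallskip
(F1) (Davis and Yang [12, Theorem 1.1 and Corollary 1.2].) The connection
$\cN_m=\cO_Y[s]h^s/(s^m)$, filtered by the degree in $s$, underlies a mixed Hodge
module. There are filtered isomorphisms
$$
V^0/s^mV^0\simeq j_*\cN_m,\qquad V^{>0}/s^mV^{>0}\simeq j_!\cN_m
$$
which are the identity over $Y$. (The cited theorem gives the maps, the corollary
is the case $m=1$, and the general case follows by the five lemma.) For $m=1$ they
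glue to isomorphisms $R/sR\simeq\gr^Fj_*\cO_Y$ and $R'/sR'\simeq\gr^Fj_!\cO_Y$ of
graded $\cO_X[\xi]$-modules.

\smallskip
(F2) (Saito [15,\,16].) For a mixed Hodge module $\cN$ on an open subset of $X$,
the sheaf $\Ext^i_{\cO_X[\xi]}(\gr^F\cN,\cO_X[\xi])$ is zero for $i\ne g$. For
$i=g$ it is naturally isomorphic to $\gr^F{\mathbb D}\cN$, up to a shift of the
grading and the substitution $\xi\mapsto-\xi$. The duality functor satisfies
${\mathbb D}j_*=j_!{\mathbb D}$.

\smallskip
(F3) (Saito [16, \S3] and the direct image theorem.) Put $S=\C[\xi]$. The part of
degree $g-p$ of the Koszul complex $\gr^Fj_*\cO_Y\otimes^L_S\C$, which is the graded
de Rham complex, is $R\mu_*\Omega^p_{\widetilde X}(\log E)[g-p]$. For $j_!\cO_Y$
it is $R\mu_*\bigl(\Omega^p_{\widetilde X}(\log E)(-E)\bigr)[g-p]$.

\smallskip
(F4) (Hodge theory with unitary coefficients [17].) We have
$$
H^q(\widetilde X,\Omega^p_{\widetilde X}(\log E)\otimes\mu^*\cP_c)
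=\gr_F^pH^{p+q}(Y,\LL_c).
$$

(F5) (Kr\"amer and Weissauer [18].) A perverse sheaf on $X$, twisted by a rank one
local system outside a proper algebraic subset of the character torus, has
cohomology only in degree zero.

\begin{lemma}
We have $\Ext^i_\cS(R,\cS)=0$ for $i\ne g$ and $\Ext^g_\cS(R,\cS)\simeq R'$. Over
$Y$ this isomorphism sends the Koszul class of the regular sequence
$s\,d\log h-\xi$ to $1$.
\end{lemma}

\begin{proof}
For an $\cS$-module finite over $\cO_X[\xi]$ we have
$\Ext^{i+1}_\cS(\cdot,\cS)=\Ext^i_{\cO_X[\xi]}(\cdot,\cO_X[\xi])$. Apply this to
$R/s^mR$ and use (F1) and (F2). Since $s$ is not a zero divisor on $R$, the long
exact sequence and the graded Nakayama lemma give the vanishing. For
$R^\vee=\Ext^g_\cS(R,\cS)$ they also give
$$
R^\vee/s^mR^\vee\simeq\gr^Fj_!{\mathbb D}\cN_m .
$$
The variation $\cN_m$ is self-dual up to a Tate twist: the pairing of $a(s)h^s$
and $b(s)h^s$ is the coefficient of $s^{m-1}$ in $a(s)b(-s)$. Thus $s$ and $\xi$
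both change sign, which we undo by multiplying the part of degree $k$ by $(-1)^k$.
By (F1) we obtain a homogeneous isomorphism $R^\vee/s^mR^\vee\simeq R'/s^mR'$.

Over $Y$ the Koszul class corresponds, up to sign, to the functional
``coefficient of $s^{m-1}$'' on $\cO_Y[s]/(s^m)$. So it goes to a nonzero constant,
which we normalize to be $1$. Give this class degree zero. The gradings are bounded
below, so a fixed graded part is not affected by reduction modulo $s^m$ when $m$ is
large. Hence the identification of $R^\vee$ with $R'$ over $Y$ extends to an
isomorphism in each degree. The extension is unique and $\cS$-linear, because $R'$
has no sections supported on $\Theta$.
\end{proof}

Consider the graded $S$-modules
$$
Q=\bigoplus_nH^0(X,G_n/G_{n-1}\otimes\cP_c),\qquad
Q'=\bigoplus_nH^0(X,G'_n/G'_{n-1}\otimes\cP_{-c}).
$$
An element $\phi\in M_c(n)$ has a class in $Q_n$, namely that of $f(\cdot,c)$.
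Similarly, $\phi'\in M'_c(n)$ has a class in $Q'_n$.

\begin{lemma}
Part {\rm(a)} of the theorem holds. If $c$ is admissible, then $M_c(n)$ is free
over $\cO$ of rank $\chi(G_n)$ and maps onto $Q_n$. The module $Q$ is then free,
and $\Phi$ is a filtered basis if and only if the classes of the $\phi_i$ form a
basis of $Q$. The same holds for $M'_c$, $G'_n$, and $Q'$.
\end{lemma}

\begin{proof}
The admissible set is Zariski open by (F4) and semicontinuity. It is nonempty by
(F5) for $Rj_*\C_Y[g]$, since the unitary characters are Zariski dense in the
character torus.

For any $c$, the complex $K=R\Gamma(X,R/sR\otimes\cP_c)$ of graded $S$-modules has
finitely generated cohomology. It is therefore quasi-isomorphic to a minimal free
complex, whose $i$th term is $S\otimes H^i(K\otimes^L_S\C)$. By (F1), (F3), and
(F4), the part of $H^i(K\otimes_S^L\C)$ of weight $n$, that is, of degree $n-1$, is
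\begin{equation}\label{tor}
\gr_F^{g+1-n}H^{g+i}(Y,\LL_c).
\end{equation}
This vanishes for $i>0$, because $Y$ is affine. Consequently $H^i(K)=0$ for
$i\neq0$, and the minimal complex is a minimal free resolution of $Q$. Thus $Q$ is
free exactly when $c$ is admissible. In that case it has $r_n$ generators of weight
$n$, and $\sum r_n=r$. Also $H^0(Y,\LL_c)=0$, so $\cP_c$ is nontrivial and
$r_{g+1}=\dim H^g(X,\cP_c)=0$.

By induction on $n$ we obtain $H^i(X,G_n\otimes\cP_c)=0$ for $i>0$ and all $c$.
The base change theorem shows that $M_c(n)$ is free over $\cO$, with fiber
$H^0(X,G_n\otimes\cP_c)$. The quotient of two consecutive fibers is $Q_n$.

The operator $\partial_{x_j}$ acts on $f$ as $\partial_{x_j}-\zeta_j$. The first
summand preserves $G_n$, so the action on classes is multiplication by $-\xi_j$. By
Nakayama's lemma, the functions $\partial_x^\alpha\phi_i$ with $|\alpha|+n_i\le n$
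form an $\cO$-basis of $M_c(n)$ for every $n$ if and only if the classes of the
$\phi_i$ form a basis of $Q$.

For $R'/sR'\otimes\cP_{-c}$, the space (\ref{tor}) is replaced by
$$
H^{n+i}\bigl(\widetilde X,\Omega^{g-n}_{\widetilde X}(\log E)(-E)
\otimes\mu^*\cP_{-c}\bigr).
$$
By Serre duality and (F4), this is dual to $\gr_F^nH^{g-i}(Y,\LL_c)$. For admissible
$c$ it vanishes when $i\ne0$ and has dimension $r_{g+1-n}$ when $i=0$. The same
argument now applies to $M'_c$.
\end{proof}

\section{Proof of the Residue Formula}

In Lemma 5 we bound the degree of the trace and show that its leading part is
nondegenerate. In Lemma 6 we construct a $\cD$-linear pairing by integration
over $Y$. In Lemma 7 we identify it with (\ref{br}).

\begin{lemma}
{\rm(a)} If $f$ and $f'$ are analytic sections of $G_n$ and $G'_{n'}$ over $U$,
then $\res_\alpha(ff')=0$ for $|\alpha|>n+n'-g-1$.

{\rm(b)} Let $c$ be admissible, let $\Phi$ and $\Phi'$ be filtered bases, and put
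$d_{ij}=n_i+n'_j-g-1$. Then the matrix
$$
\tau_{ij}=\res_{(d_{ij},0,\dots,0)}\bigl(f_i(\cdot,c)f'_j(\cdot,c)\bigr)
$$
is invertible.
\end{lemma}

\begin{proof}
Regard $R$ and $R'$ as coherent analytic sheaves on $U\times\C\times\C^g$, with
coordinates $(z,s,\xi)$. Neither $s$ nor $\theta$ is a zero divisor on them. So
their support is the closure of the graph $\xi=s\zeta(z)$, $z\notin\Theta$,
$s\ne0$. By Lemma 1(a), the closure adds no points with $s\ne0$. Over
$(s,\xi)=(0,\xi^0)$ it contains only the points $p$. Hence the projection $q$ to
$(s,\xi)$ is finite on the support over a neighborhood of $(0,\xi^0)$.

By Lemma 3, $R$ is Cohen--Macaulay of dimension $g+1$, so $q_*R$ is free near
$(0,\xi^0)$. By the same lemma and duality for finite maps, $q_*R'$ is its dual.
Where $s\ne0$, the pairing is the sum of the Grothendieck residues with respect to
$s\zeta(z)-\xi$. Its value on $fs^{n-1}$ and $f's^{n'}$ is therefore
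\begin{equation}\label{pair}
s^{\,n+n'-g-1}\,\Tr(ff')(\xi/s).
\end{equation}
Thus (\ref{pair}) is holomorphic at $(0,\xi^0)$, which proves (a).

The direct image of $R/sR\otimes\cP_c$ under the proper map $X\times\C^g\to\C^g$
is the sheaf associated with $Q$. This remains true for the analytic sheaves, by
the relative comparison theorem. Near $\xi^0$ this direct image is $q_*(R/sR)$,
since the support there lies over $U$, where $\cP_c$ is trivialized. By Lemma 4
and Nakayama's lemma, the sections $f_i(\cdot,c)s^{n_i-1}$ form a basis of $q_*R$
at $(0,\xi^0)$. Likewise, the sections $f'_j(\cdot,c)s^{n'_j}$ form a basis of
$q_*R'$. The matrix $\tau$ is the matrix of the perfect pairing (\ref{pair}) in
these bases at $(0,\xi^0)$.
\end{proof}

Fix $\phi\in M_c$ and $\phi'\in M'_c$. Call a smooth map $v:Y\to\C^g$ a
{\it contour} if $\sup|v|$ is small and
$$
{\rm Re}(v\cdot\eta)\ge\varepsilon|\eta|-C,\qquad |dv|\le C(1+|\eta|)^N
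$$
for some positive $\varepsilon$, $C$, $N$. By Lemma 1(a), for every $\xi\in\C^g$
and small $\varepsilon>0$ we have the contour
\begin{equation}\label{v}
v=\frac{\varepsilon\bar w}{\sqrt{1+|w|^2}},\qquad w=\eta(z)-\xi .
\end{equation}
For a holomorphic function $u$ put
\begin{equation}\label{I}
\bigl(I(\phi,\phi')u\bigr)(x)=\int_Y\phi(z,x)\,\phi'(z,x-v)\,u(x-v)
\bigwedge_{j=1}^g\frac{dv_j\wedge dz_j}{2\pi i}.
\end{equation}

\begin{lemma}
The integral {\rm(\ref{I})} converges, does not depend on the contour, and defines
an operator $I(\phi,\phi')\in\cD$. For $P_1,P_2\in\cD$ we have
$$
I(P_1\phi,P_2\phi')=P_1\,I(\phi,\phi')\,P_2^{\,t},
$$
where $P_2^{\,t}$ is the formal transpose.
\end{lemma}

\begin{proof}
We have $\phi(z,x)\phi'(z,x-v)=f(z,x)f'(z,x-v)e^{-v\cdot\zeta}$. On a bounded
fundamental domain $\zeta-\eta$ is bounded. By Lemma 1(a), the integrand is
$O\bigl((1+|\eta|)^Ne^{-\varepsilon|\eta|}\bigr)$. So the integral converges and
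is holomorphic in $x$. The same estimate allows us to use the Stokes formula with
no contribution from $\Theta$: the error caused by a smooth cutoff at
$|\eta|\sim k$ is exponentially small in $k$.

Up to a constant, the integrand is the pullback under $y=x-v(z)$ of the form
$$
\phi(z,x)\phi'(z,y)u(y)\,dz\wedge dy .
$$
This form is single-valued and holomorphic of top degree in $(z,y)$, hence closed.
Any two contours are joined by a segment of contours, so they give the same
integral.

Take (\ref{v}) with $\xi=0$ and let $\varepsilon$ vary. Since $X$ has finite volume,
$$
\bigl|\bigl(I(\phi,\phi')u\bigr)(x)\bigr|\le
C\varepsilon^{-N}\sup_{|y-x|\le\varepsilon}|u(y)|,
$$
with $C$ and $N$ independent of $\varepsilon$. Letting $\varepsilon\to0$, we see
that the left side is zero if $u$ vanishes at $x$ to order greater than $N$. Thus
$I(\phi,\phi')$ is a differential operator. Its coefficient of $\partial_x^\alpha$
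is the integral (\ref{I}) with $u(x-v)$ replaced by $(-v)^\alpha/\alpha!$, and so
is holomorphic.

The last identity is clear when $P_1$ and $P_2$ are functions. The form
$\phi(z,x)\,\partial_{y_j}\bigl(\phi'(z,y)u(y)\bigr)\,dz\wedge dy$ is exact, so
its integral is zero. This gives
$I(\phi,\partial_{x_j}\phi')=-I(\phi,\phi')\partial_{x_j}$. Differentiating
(\ref{I}) in $x_j$ and using the same vanishing, we obtain
$\partial_{x_j}\circ I(\phi,\phi')=I(\partial_{x_j}\phi,\phi')$.
\end{proof}

\begin{lemma}
We have $I(\phi,\phi')=\langle\phi,\phi'\rangle$. If $\phi\in M_c(n)$,
$\phi'\in M'_c(n')$, and $d=n+n'-g-1$ is negative, then
$\res_\alpha\bigl(f(\cdot,x)f'(\cdot,x)\bigr)=0$ for $|\alpha|=d$.
\end{lemma}

\begin{proof}
We begin with a model integral. Let $v=v(w)$ be as in (\ref{v}), and let $b(v)$ be
holomorphic near $|v|\le\varepsilon$. Then
\begin{equation}\label{model}
\int_{\C^g}b(v)\,w^\nu e^{-v\cdot w}\bigwedge_j\frac{dv_j\wedge dw_j}{2\pi i}
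=\partial^\nu b(0),\qquad\nu\in\N^g .
\end{equation}
Indeed, $w^\nu e^{-v\cdot w}=(-\partial_v)^\nu e^{-v\cdot w}$, so the Stokes formula
reduces this to $\nu=0$. The rotations $w\mapsto e^{i\vartheta}w$ show that only the
constant term of $b$ contributes. For $b=1$ we deform $v$ to $\bar w$ and obtain a
Gaussian integral equal to $1$.

Now let $\phi\in M_c(n)$ and $\phi'\in M'_c(n')$, with $d=n+n'-g-1$ of either sign.
Fix $x$ and put
$$
\sigma(\xi)=e^{x\cdot\xi}I(\phi,\phi')e^{-x\cdot\xi},\qquad
b(y,\xi)=\Tr\bigl(f(\cdot,x)f'(\cdot,y)\bigr)(\xi).
$$
By Lemma 6, $\sigma$ is a polynomial. We compute its asymptotics as $\xi\to\infty$
along a ray in $\Gamma$, using the contour (\ref{v}) with this $\xi$:
$$
\sigma(\xi)=\int_Yf(z,x)f'(z,x-v)e^{-v\cdot(\zeta-\xi)}
\bigwedge_j\frac{dv_j\wedge dz_j}{2\pi i}.
$$
The integrand is $O\bigl((|\xi|+|w|)^Ne^{-\varepsilon|w|}\bigr)$, uniformly in
$\xi$. For any $\kappa>0$, the region $|w|\ge\kappa|\xi|$ therefore gives an
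exponentially small contribution. For small $\kappa$ and large $\xi$ the remaining
region lies in $W$, where $w=\zeta-\xi$. Taking $w$ as the variable of integration,
we get
$$
\sigma(\xi)=\int_{|w|<\kappa|\xi|}b(x-v,\xi+w)\,e^{-v\cdot w}
\bigwedge_j\frac{dv_j\wedge dw_j}{2\pi i}+O(|\xi|^{-\infty}).
$$

By Lemma 5(a), $\xi_1^{-d}b$ is holomorphic in $y$, $1/\xi_1$, and the ratios
$\xi_j/\xi_1$, including at $1/\xi_1=0$. By the Cauchy estimates, the remainder in
the Taylor expansion of $b(y,\xi+w)$ in $w$, after the terms of degree less than
$k$, is $O(|\xi|^{d-k}|w|^k)$ in our region. Its integral is $O(|\xi|^{d-k})$. In
each Taylor term we extend the integration to $\C^g$, with exponentially small
error, and apply (\ref{model}). The result is
\begin{equation}\label{as}
\sigma(\xi)\sim\sum_{\nu\in\N^g}\frac1{\nu!}
(-\partial_y)^\nu\partial_\xi^\nu b(y,\xi)\Big|_{y=x}.
\end{equation}

This holds on every ray in $\Gamma$. So the homogeneous components of the two
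sides coincide, and we may compare their Laurent coefficients. A monomial
$\xi^\alpha$ of $b$ with $\alpha_1<0$ contributes only monomials with a negative
power of $\xi_1$, and $\sigma$ contains none. Hence $\sigma$ is obtained by keeping
in $b$ just the monomials with $\alpha\in\N^g$. By the Leibniz rule, (\ref{as})
then becomes $e^{x\cdot\xi}\langle\phi,\phi'\rangle e^{-x\cdot\xi}$. This proves
the first assertion.

The component of degree $d$ on the right side of (\ref{as}) is that of $b(x,\xi)$.
Since $\sigma$ is a polynomial, this component vanishes if $d<0$.
\end{proof}

\begin{proof}[Proof of the theorem]
Part (a) is contained in Lemma 4, and the first assertion of (b) follows from
Lemma 5(a).

Group the indices $i$ by the value of $n_i$, and the indices $j$ by the value of
$g+1-n'_j$. By (a), corresponding groups have the same size. By Lemma 7,
$\tau_{ij}=0$ when $d_{ij}<0$. Thus $\tau$ is block triangular, and its diagonal
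blocks form the matrix $B_0(c)$. Lemma 5(b) gives $\det B_0(c)\ne0$.

The entries of $B$ with $d_{ij}<0$ vanish as well. Hence the $(i,k)$ entry of
$1-BB_0^{-1}$ is zero unless $n_i>n_k$. There are at most $g$ different weights, so
$(1-BB_0^{-1})^g=0$ and
$$
B^{-1}=B_0^{-1}\sum_{k=0}^{g-1}(1-BB_0^{-1})^k\in\Mat(r,\cD).
$$

By Lemma 2, the submodules $M_c(n)$ exhaust $M_c$, so $\Phi$ is a basis of $M_c$
over $\cD$. Write $\phi\in M_c$ as $P\Phi$, where $P$ is a row of operators.
Lemmas 6 and 7 give $\langle\phi,\Phi'\rangle=PB$. We obtain the expansion formula
\begin{equation}\label{exp}
\phi=\langle\phi,\Phi'\rangle B^{-1}\Phi\qquad\text{for all }\phi\in M_c .
\end{equation}
Applied to $\lambda\phi_i$, it shows that (\ref{main}) is the unique operator with
$L(\lambda)\Phi=\lambda\Phi$. Multiplication by functions of $z$ commutes with
$\cD$, so $L(\lambda_1)L(\lambda_2)\Phi=\lambda_1\lambda_2\Phi$. Therefore $L$ is a
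ring homomorphism. It is injective because $M_c\neq0$. This proves (b).

If $\lambda$ has a pole of order at most $m$, then
$\lambda\phi_i\in M_c(n_i+\beta m)$ by Lemma 2. This gives the bound in (c).

Finally, the base change theorem in Lemma 4 also holds algebraically. So we can
take the $f_i$ and $f'_j$ to be algebraic sections of $G_{n_i}\otimes\cP$ and
$G'_{n'_j}\otimes\cP^{-1}$, defined for $x$ in a Zariski neighborhood of $c$. The
transformation law for $\Phi$ then follows from (\ref{P}). The coefficients in
(\ref{br}) are meromorphic in $x\in\C^g$. They are $\Lambda$-periodic, because the
factors $e^{\pm\ell_\gamma\cdot z}$ cancel. By (\ref{main}), the same holds for the
coefficients of $L(\lambda)$.
\end{proof}

Formula (\ref{exp}) also gives, in every dimension, the auxiliary operators of
[4, Propositions 1 and 3], which are defined by $Z_j\Phi=\partial_{z_j}\Phi$:
$$
Z_j=\langle\partial_{z_j}\Phi,\Phi'\rangle B^{-1},\qquad j=1,\dots,g.
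$$

\section{Commutative Rings Connected with Principal Polarizations}

Let $\Lambda=\Z^g+\Omega\Z^g$ and let $\theta$ be the Riemann theta function.
Counting the ranks of the modules $M_c(n)$ in Lemma 4, we find
\begin{equation}\label{hilb}
\sum_nr_nt^n=(1-t)^{g+1}\sum_{n\ge1}\chi(G_n)t^n .
\end{equation}

Suppose first that $\Theta$ is nonsingular. If $c\notin\Lambda$, then $\LL_c$ has
no cohomology on $X$. So $H^i(Y,\LL_c)=H^{i-1}(\Theta,\LL_c)$, which vanishes for
$i<g$ by the Lefschetz theorem. Thus the admissible points are exactly the points
$c\notin\Lambda$. Since $\chi(G_n)=n^g$, the $r_n$ are the Eulerian numbers, in
agreement with [1]:
$$
r_n=\sum_{k=0}^n(-1)^k\binom{g+1}k(n-k)^g,\qquad r=g!.
$$

Take weights $n_1,\dots,n_{g!}$, of which $r_n$ are equal to $n$. For vectors
$a_{ik}\in\C^g$, $1\le k<n_i$, put $a_i=\sum_ka_{ik}$ and
\begin{equation}\label{basis}
F_i(z,x)=\frac{\theta(z+x+a_i)}{\theta(x+a_i)}\prod_{k=1}^{n_i-1}\theta(z-a_{ik}),
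\qquad\phi_i=\frac{F_i(z,x)}{\theta(z)^{n_i}}e^{-x\cdot\zeta(z)} .
\end{equation}
For $g=2$ these are the functions $\psi$ and $\psi_{c'}$ of [4], up to
normalization.

\begin{proposition}
Let $\Theta$ be nonsingular, $c\notin\Lambda$, and $\theta(c)\ne0$. For general
$a_{ik}$, the functions {\rm(\ref{basis})} form a filtered basis $\Phi$ of $M_c$,
and $\Phi'(z,x)=\Phi(-z,x)$ is a filtered basis of $M'_c$. These bases have the
periodicity properties in part {\rm(c)} of the theorem.
\end{proposition}

\begin{proof}
Consider the products $\theta(z+c+a)\prod_{k<n}\theta(z-b_k)$ with $a=\sum b_k$.
They span a nonzero subspace of $H^0(X,\cO_X(n\Theta)\otimes\cP_c)$. For
$\gamma\in\Lambda$, the transformation
$F(z)\mapsto e^{-\ell_\gamma\cdot z}F(z+\gamma/n)$ takes such a product to a multiple
of the product with parameters $b_k-\gamma/n$. So the subspace is invariant under
the theta group. This group acts irreducibly, hence the products span the whole
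space.

It follows that $r_n$ general products project to a basis of the part of weight $n$
of $Q/(\xi)Q$. The denominators in (\ref{basis}) do not vanish at $c$, so $\Phi$ is
a filtered basis by Lemma 4. Since $\theta$ is even, $z\mapsto-z$ gives an
isomorphism $M_c\to M'_c$ of filtered $\cD$-modules. Finally, the functions
$F_i/\theta^{n_i}$ satisfy (\ref{P}).
\end{proof}

The Gauss map of a nonsingular $\Theta$ is finite of degree $g!$. So, in general
linear coordinates, the system
$$
\theta=\theta_2=\dots=\theta_g=0
$$
has $g!$ simple solutions $p$ in $X$. These are the points of Lemma 1(b). At each
of them $\theta_1\neq0$, and $\theta,\theta_2,\dots,\theta_g$ are local coordinates.
Denote their Jacobian by
$\Delta=\det\partial(\theta,\theta_2,\dots,\theta_g)/\partial z$. We write
$[\theta^{k_1}\theta_2^{k_2}\cdots\theta_g^{k_g}]_p\,F$ for the corresponding Taylor
coefficient of $F$ at $p$ in these coordinates.

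\begin{proposition}
For the bases of Proposition 1, let $\lambda=\tilde\lambda(z)/\theta(z)^m\in A_\Theta$
with $\tilde\lambda$ entire, and put $d=m+n_i+n_j-g-1$. Then
\begin{multline*}
\langle\lambda\phi_i,\phi'_j\rangle u=
-\sum_p\ \sum_{\alpha\in\N^g,\ |\alpha|\le d}(-1)^{|\alpha|}
\bigl[\theta^{d-|\alpha|}\theta_2^{\alpha_2}\cdots\theta_g^{\alpha_g}\bigr]_p\\
\frac{\tilde\lambda(z)\,F_i(z,x)\,\partial_x^\alpha\bigl(F_j(-z,x)u(x)\bigr)}
{\theta_1(z)^{\alpha_1+1}\,\Delta(z)} .
\end{multline*}
The case $\lambda=1$ gives $B$. In particular, for $n_i+n_j=g+1$,
$$
(B_0)_{ij}=-\sum_p\frac{F_i(p,x)F_j(-p,x)}
{\theta_1(p)^2\det\bigl(\theta_{kl}(p)\bigr)_{k,l\ge2}} .
$$
The $(g!\times g!)$-matrix Nakayashiki operators are obtained by substituting
these expressions in {\rm(\ref{main})}. They satisfy
$L(\lambda)B=B\,L(\lambda(-z))^t$.
\end{proposition}

\begin{proof}
Near $p$, the cycle $T$ is a torus in the local coordinates $\theta/\theta_1$,
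$\theta_2/\theta_1,\dots,\theta_g/\theta_1$. Its orientation is opposite to the
standard one, because $\zeta_1=\theta_1/\theta$. Also,
$$
\frac{1}{\theta^{m+n_i+n_j}\,\zeta_1^{\alpha_1+1}\cdots\zeta_g^{\alpha_g+1}}=
\frac1{\theta_1^{\alpha_1+1}}\cdot
\frac1{\theta^{d-|\alpha|+1}\theta_2^{\alpha_2+1}\cdots\theta_g^{\alpha_g+1}} .
$$
Since $\theta_1$ is a unit at $p$, the integral (\ref{res}) is minus the sum of the
Grothendieck residues with respect to $\theta,\theta_2,\dots,\theta_g$. These residues
are the stated Taylor coefficients. For $d=0$ we use
$\Delta(p)=\theta_1(p)\det(\theta_{kl}(p))_{k,l\ge2}$.

The last identity follows from Lemmas 6 and 7, since
$\langle\lambda\Phi,\Phi'\rangle=\langle\Phi,\lambda\Phi'\rangle$ and
$\lambda\Phi'=L(\lambda(-z))\Phi'$.
\end{proof}

As a check, take $g=1$ and use the Weierstrass function $\sigma$ in place of
$\theta$. Put $f=\sigma(z+x)/\sigma(z)\sigma(x)$ and
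$f'=\sigma(z-x)/\sigma(z)\sigma(x)$. Then
$\res_\alpha(F)=-\Res_{z=0}F\zeta^{-\alpha-1}dz$ and $B=1$. The terms of
$\langle\wp\phi,\phi'\rangle$ with $\alpha=2,1,0$ are $\partial_x^2$, $-\wp(x)$, and
$-\wp(x)$. So (\ref{main}) gives the Lam\'e operator $\partial_x^2-2\wp(x)$.

We finish with the simplest singular divisors.

\begin{proposition}
Let $g\ge2$, and suppose that the singular locus of the theta divisor consists of
$k$ ordinary double points. Then $M_c(n)$ consists of the functions for which
$\theta^nf$ is holomorphic and vanishes to order at least $n-\lfloor g/2\rfloor$
at each double point. For $M'_c(n)$ the required order is $n+1-\lceil g/2\rceil$.
The operators {\rm(\ref{main})} have size $g!-k$. The numbers $r_n$ are the
Eulerian numbers, except that $r_{\lfloor g/2\rfloor+1}$ is smaller by $k$.
\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of an ordinary double point. Saito's formula
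[10, (2.2.4)] gives $\widetilde V^a\cO_X=\mathfrak m^{\lceil a-g/2\rceil}$ there,
with nonpositive powers read as the unit ideal. This proves the first two
assertions. The generating function of the colengths of the ideals
$\mathfrak m^{n-\lfloor g/2\rfloor}$ is $t^{\lfloor g/2\rfloor+1}(1-t)^{-g-1}$.
The remaining assertions follow from (\ref{hilb}).
\end{proof}

By Lemma 4, at an admissible point we get a filtered basis by taking, for each $n$,
$r_n$ general theta functions of order $n$ that satisfy these linear conditions.
The theta divisor of a hyperelliptic Jacobian of genus 3 has one double point. It
gives $(5\times5)$-matrix operators in three variables, with
$(r_1,r_2,r_3)=(1,3,1)$. The theta divisor of a general Jacobian of genus 4 has two
double points. It gives $(22\times22)$-matrix operators in four variables, with
$(r_1,\dots,r_4)=(1,11,9,1)$.

\end{document}
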